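# Higher Weyl Terms and Gaussian Fluctuations for a Self-Affine String

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a string with fixed ends whose density and elastic coefficient are smooth functions of a fractional Brownian motion with Hurst exponent $H$. For every $H<1/2$ we prove that the integrated density of states has, almost surely, an expansion in the powers $\omega,\omega^{1-2H},\omega^{1-4H},\dots$, with a remainder of size at most $\omega^{1/2-H+o(1)}$. The second coefficient is found in closed form, and the others follow from a recursion. The remainder divided by $\omega^{1/2-H}$ converges in law to a Gaussian variable with an explicit random variance, and the expansion cannot be continued below this level. For $H\ge 1/2$ the same statements hold for the phase that determines the eigenfrequencies.

## I. INTRODUCTION

How much of the roughness of a vibrating body can be read off from its high overtones? The question arises for layered rock, fractured solids and other media with structure on many scales.

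Weyl [1] showed that the leading growth of the number of modes is fixed by a volume, so roughness must be sought in the corrections. Berry [2] proposed that a fractal boundary contributes a fractional power of the frequency. Lapidus [3] identified the relevant dimension as that of Minkowski, and Lapidus and Pomerance [4] established the second term for Minkowski measurable fractal subsets of the line.

Simonsen and Hansen [5] placed the roughness in the material. For a string with self-affine density and elastic coefficient, they conjectured that the number of modes below $\omega$ is asymptotic to $\omega T/\pi$, where $T$ is the travel time. They derived scaling laws for this term and tested them numerically. The leading term is in fact a theorem for very general coefficients [6]. For Hurst exponent $H$, the estimates of Miyazaki [7] and Zielinski [8] for Hölder coefficients bound the remainder by $\omega^{1-H+o(1)}$. We know of no published result that identifies a second term.

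Work on waves in random media suggests what to expect. García-García and Cuevas [9] found numerically that localization sets in at $H=1/2$. Garnier and Sølna [10] derived power-law attenuation and dispersion of pulses in rough media in a weak-scattering limit, and our second term is the spectral counterpart of that dispersion. The case $H=1/2$ is related to Dirac operators with white noise, where Markov methods are available [11,12]. The closest result is due to Nakano [13]. He obtained an expansion of the counting function, ending in a Gaussian term, for a Schrödinger operator whose weak potential is a bounded function of a Brownian motion on a torus.

Here we obtain such an expansion for the self-affine string, for every $H$. This medium is neither Markovian nor stationary and has no correlation length. For $H<1/2$ its effective potential is also rougher than white noise. Three of our devices have precedents:

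- Repeated integration by parts in powers of the phase factor is the method of [13,14].
- Extrapolation in a damping parameter is familiar in stochastic homogenization [15].
- Our lemma on products of increments follows the treatment of weighted power variations in [16].

Section II collects the background, and Section III contains the theorem and its consequences. Section IV reduces the theorem to three propositions, which are proved in Section V. We conclude in Section VI.

## II. GENERAL THEORY

Let $\rho$ and $E$ be positive continuous functions on a compact interval $I$. The eigenfrequencies $\omega_1<\omega_2<\dots$ are those of

$$(Eu')'+\omega^2\rho u=0,\qquad u=0\ \text{ on }\partial I. \tag{2.1}$$

The integrated density of states (IDOS) is $N(\omega)=\#\{k:\omega_k\le\omega\}$. The slowness, impedance and travel time are

$$n=\sqrt{\rho/E},\qquad Z=\sqrt{\rho E},\qquad T=\int_I n\,dx .$$

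For a complex frequency $\zeta$ we write the equation as

$$u'=\zeta w/E,\qquad w'=-\zeta\rho u. \tag{2.2}$$

Take $\zeta=\omega>0$ and $(u,w)=(0,1)$ at the left end. The *phase* $\Theta(\omega)$ is the total increase of $\arg(w+iZu)$ along $I$. The angle $\vartheta=\arg(w+iu)$ obeys $\vartheta'=\omega(E^{-1}\cos^2\vartheta+\rho\sin^2\vartheta)$. The phase is obtained from the final value of $\vartheta$ by an increasing map that fixes the multiples of $\pi$. Hence $\Theta$ is increasing in $\omega$, and

$$\Theta(\omega_k)=\pi k,\qquad N(\omega)=\lfloor\Theta(\omega)/\pi\rfloor. \tag{2.3}$$

Since $Z$ cannot be differentiated, we introduce a smooth positive reference impedance $Z_0$ and put

$$q=\log(Z/Z_0),\qquad \psi_\pm=Z_0^{-1/2}w\pm iZ_0^{1/2}u,\qquad z=\psi_+/\psi_- .$$

Substitution in (2.2) gives

$$z'=2i\alpha z-c_+-c_-z^2,\qquad (\log\psi_-)'=-i\alpha+c_-z, \tag{2.4}$$

where

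$$\alpha=\zeta n\cosh q,\qquad c_\pm=i\zeta n\sinh q\pm Z_0'/(2Z_0).$$

The difference $|\psi_-|^2-|\psi_+|^2=4\,\mathrm{Im}(\bar wu)$ has derivative $4\,\mathrm{Im}\,\zeta\,(\rho|u|^2+|w|^2/E)$. So if $\mathrm{Im}\,\zeta\ge0$ and $|z|\le1$ at the left end, then $\psi_-\ne0$ and $|z|\le1$ throughout.

We also need two facts from Gaussian analysis [16,17]. Averages are denoted by $\langle\cdot\rangle$. Let $D$ be the Malliavin derivative and $D^*$ its adjoint. Let $\Delta_l$ be the Gaussian variables associated with vectors $h_l$ of the underlying Hilbert space. For a smooth functional $F$, iteration of $F\Delta_l=D^*(Fh_l)+D_{h_l}F$ gives

$$F\prod_{l=1}^j\Delta_l=\sum\Big\langle\prod_{l\in U_1}\Delta_l\Big\rangle\,(D^*)^{|U_3|}\Big[\Big(\prod_{l\in U_2}D_{h_l}\Big)F\;\bigotimes_{l\in U_3}h_l\Big]. \tag{2.5}$$

The sum is over ordered partitions $\{1,\dots,j\}=U_1\sqcup U_2\sqcup U_3$. Meyer's inequality states that for $1<p<\infty$,

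$$\|(D^*)^kU\|_{L^p}\le C_{k,p}\sum_{i=0}^k\big\|\,|D^iU|\,\big\|_{L^p}. \tag{2.6}$$

## III. THEOREM FOR THE SELF-AFFINE STRING

Let $B:\mathbb R\to\mathbb R^d$ be a fractional Brownian motion with $0<H<1$. Its components are independent centered Gaussian processes with $B(0)=0$ and $\langle(B_i(x)-B_i(y))^2\rangle=|x-y|^{2H}$.

The string occupies $I=[x_0,x_0+L]$ with $x_0\ge0$. Its coefficients are $\rho(B(x))$ and $E(B(x))$, where $\rho$ and $E$ are smooth positive functions on an open set $\mathcal O\subset\mathbb R^d$ that almost surely contains $B(I)$. We regard $n$ and $Z$ as functions on $\mathcal O$ too. The disorder is not assumed to be weak.

**Theorem.** *There are smooth real functions $G_1,G_2,\dots$ on $\mathcal O$, with $G_m(b)$ determined by $H$ and the derivatives of $\rho,E$ at $b$ up to order $2m$, for which the following holds. The first is*

$$G_1=\tfrac18\,\Gamma(1+2H)\,(2n)^{1-2H}\,|\nabla\log Z|^2. \tag{3.1}$$

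*Put $A_m=\int_IG_m(B(x))\,dx$ and $m_*=\lfloor\frac12+\frac1{4H}\rfloor$, and define $\Xi$ by*

$$\Theta(\omega)=\omega T+\sum_{m=1}^{m_*}\cos(\pi mH)\,A_m\,\omega^{1-2mH}+\Xi(\omega). \tag{3.2}$$

*(a) Almost surely, $\Xi(\omega)=O(\omega^\gamma)$ as $\omega\to\infty$, for every $\gamma>\frac12-H$.*

*(b) For distinct $\nu_1,\dots,\nu_r>0$, jointly with $B|_I$,*

$$\left(\frac{\Xi(\nu_i\omega)}{(\nu_i\omega)^{1/2-H}}\right)_{i\le r}\ \longrightarrow\ \sqrt{A_1\sin\pi H}\ (\xi_i)_{i\le r}\qquad\text{in law},$$

*where the $\xi_i$ are independent standard Gaussian variables, independent of $B$.*

The recursion for $G_m$ is given in Section V B. When $A_1>0$, part (b) shows that the exponent in (a) is optimal. It also shows that no finite number of further terms $A\omega^\nu$ can reduce the remainder to $o(\omega^{1/2-H})$. Otherwise $\omega^{H-1/2}\Xi(\omega)$, being tight, would converge in probability, which contradicts (b) for the frequencies $\omega$ and $2\omega$.

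By (2.3), there are four ranges of roughness.

1. For $H>1/2$ the sum in (3.2) is empty. Almost surely $\omega_k=\pi k/T+O(k^\gamma)$ for every $\gamma>\frac12-H$, so the error tends to zero.

2. For $H=1/2$ the only term of the sum vanishes, and $\Theta(\omega)-\omega T$ converges in law.

3. For $1/6<H<1/2$, almost surely and for every $\gamma>\frac12-H$,

$$N(\omega)=\frac{\omega T}{\pi}+\frac{\Gamma(1+2H)\cos\pi H}{8\pi}\,\omega^{1-2H}\int_I(2n)^{1-2H}|\nabla\log Z|^2\,dx+O(\omega^{\gamma}). \tag{3.3}$$

4. For $H\le1/6$ the first two terms are the same, and the term with index $m$ enters when $H\le1/(4m-2)$. The term $m=2$ does occur. For $d=1$ and $\rho=E=e^{\sigma B}$ we shall find

$$G_2=\tfrac12(1-4H)\,G_1^2. \tag{3.4}$$

In ranges 3 and 4, both parts of the theorem hold with $\pi N$ in place of $\Theta$. If $A_1>0$, the string has an excess of modes of exact order $\omega^{1-2H}$, so a single spectrum determines $H$.

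The model of [5] has $\rho=\rho_0+\rho_1$ and $E=E_0+E_1$, with constants $\rho_0,E_0$ and strictly positive self-affine functions $\rho_1,E_1$. To realize it, take $\rho_1=|B^{(1)}|$ and $E_1=|B^{(2)}|$ on $I=[L,2L]$, where $B^{(1)},B^{(2)}$ are independent and each has more than $1/H$ components. Such processes almost surely do not return to the origin, so the theorem applies, with

$$A_1=\frac{\Gamma(1+2H)}{32}\int_I\Big(2\sqrt{\rho/E}\Big)^{1-2H}\big(\rho^{-2}+E^{-2}\big)\,dx>0 .$$

Suppose only the dominant part of each coefficient is kept. The substitution $x\to Lx$ then shows that the law of $N$ depends on $\omega$ and $L$ only through $\omega L^\mu$, with $\mu=1+\frac H2,\ 1,\ 1-\frac H2,\ 1$ in the four regimes of [5]. The exponents proposed there thus govern the whole counting function. The exponential dependence on $L$ fitted numerically in their third regime is not a property of this continuum model.

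## IV. OUTLINE OF THE METHOD

At a real frequency the variable $z$ has modulus one and remembers the string over long distances, so it cannot be expanded in the disorder. A slight damping makes $z$ small and local. We show that, apart from one martingale and a small error, the logarithm of the solution is a *polynomial* in the damping, including at zero damping. The expansion can then be extrapolated from damped strings to the real axis.

For a compact subset of $\mathcal O$, multiply $\log\rho$ and $\log E$ by a smooth cutoff equal to one near it. This changes nothing in the theorem on the event that $B(I)$ lies in that subset, and such events exhaust the probability space. We may therefore assume that $\log\rho$ and $\log E$ are bounded on $\mathbb R^d$ together with all their derivatives. We write $I=[0,L]$; for $x_0>0$ only the limits of integration change.

Fix a small $\kappa>0$ and set

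$$\varepsilon=\omega^{-H},\quad R=\omega^\kappa,\quad \delta=R/\omega,\quad \ell=R^4/\omega,\quad \eta=\omega^{1/2-H}R^{-1/4},\quad Q=\lceil1/\kappa\rceil+3 .$$

Constants may depend on $\kappa$, but an exponent $C$ in $R^C$ depends only on $H$. We take $\kappa$ so small that each negative power of $\omega$ below that depends only on $H$ outweighs these factors $R^C$. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(\omega^{-A})$ for every $A$.

Choose a real $\varphi\in C_c^\infty(0,1)$ whose transform $\hat\varphi(p)=\int e^{ipx}\varphi(x)\,dx$ satisfies

$$\int_0^\infty t^{2H}|\hat\varphi(t)|^2dt=\Gamma(1+2H)\sin\pi H. \tag{4.1}$$

With an $\mathbb R^d$-valued white noise $W$ on $\mathbb R\times(0,\infty)$, we realize $B$ as

$$B(x)=\int_0^\infty\!\!\int t^{H-1}\Big[\varphi\Big(\frac{x-y}t\Big)-\varphi\Big(\frac{-y}t\Big)\Big]W(dy,dt).$$

Plancherel's formula and (4.1) give the correct covariance. Split $B=S+X$, where

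$$X(x)=\int_0^\delta\!\!\int t^{H-1}\varphi\Big(\frac{x-y}t\Big)W(dy,dt). \tag{4.2}$$

Let $\mathcal F_x$ be generated by $W$ on $\{t>\delta\}\cup\{y\le x\}$. The process $S$ is smooth and $\mathcal F_0$-measurable. The process $X$ is stationary, and $X(x)$ involves only the noise with $t\le\delta$ and $x-\delta\le y\le x$.

The processes $\delta^{-H}X(\delta\,\cdot)$ and $\delta^{j-H}S^{(j)}(\delta\,\cdot)$, $j\ge1$, are continuous, stationary and Gaussian, with laws independent of $\delta$. Fernique's Gaussian tail bound and a union bound therefore give, w.o.p. and for any fixed finite set of $j\ge1$,

$$|X|\le\varepsilon R,\qquad |S^{(j)}|\le\varepsilon R\,\delta^{-j}\qquad\text{on }[-1,L+1]. \tag{4.3}$$

The same argument applies to the almost surely finite seminorm $\sup_{0\le x\le1,\,s\ge0}|B(x-s)-B(x)|/(1+s)$. After rescaling by $\ell$ it gives, w.o.p.,

$$|B(x-s)-B(x)|\le\varepsilon R^4(1+s/\ell)\qquad(x\in I,\ s\ge0). \tag{4.4}$$

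We use the reference impedance $Z_0=Z(S(x))$ and the frequencies

$$\zeta_\tau=\omega(1+i\tau R^{-3}),\qquad \lambda_\tau=-i\zeta_\tau,\qquad \tau=0,1,\dots,Q.$$

For $\tau=0$ we start from $z(0)=1$, which is the fixed end. For $\tau\ge1$ we start from $z(0)=0$. Let $\mathcal L_\tau=\int_0^L(\log\psi_-)'dx$.

**Proposition 1.** *There are a random polynomial $P$ of degree less than $Q$ and a random variable $\mathcal M$ such that, w.o.p., $|\mathcal M|\le\omega^{1/2-H}R^2$ and*

$$\mathcal L_0=P(0)+\mathcal M+O(\eta),\qquad \mathcal L_\tau=P(\tau)+O(\eta)\quad(1\le\tau\le Q).$$

**Proposition 2.** *For $1\le\tau\le Q$, w.o.p.,*

$$\mathcal L_\tau=\lambda_\tau T+\sum_{m=1}^{m_*}A_m\lambda_\tau^{1-2mH}+O(\eta).$$

Both proofs are unchanged if $\zeta_\tau$ is multiplied by a constant $\nu>0$ while $\varepsilon,R,\delta$ are kept. Write $\mathcal M_\nu$ for the resulting $\mathcal M$.

**Proposition 3.** *Part (b) of the theorem holds with $-\mathrm{Im}\,\mathcal M_{\nu_i}$ in place of $\Xi(\nu_i\omega)$.*

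*Proof of the theorem.* The $Q$th finite difference of $P$ vanishes, so

$$P(0)=\sum_{\tau=1}^Q(-1)^{\tau-1}\binom Q\tau P(\tau).$$

The same formula holds for $\tau\mapsto\lambda_\tau^{1-2mH}$, $m\ge0$, with an error $O(\omega R^{-3Q})=O(\omega^{-2})$. Propositions 1 and 2 thus give, w.o.p.,

$$\mathcal L_0=-i\omega T+\sum_{m=1}^{m_*}A_m(-i\omega)^{1-2mH}+\mathcal M+O(\eta). \tag{4.5}$$

Along the string, $(w+iZu)/(w+iZ_0u)=1+O(\varepsilon R)$. Hence $\Theta=-\mathrm{Im}\,\mathcal L_0+O(\varepsilon R)$. Since $-\mathrm{Im}\,(-i)^{1-2mH}=\cos\pi mH$, we obtain

$$\Xi(\omega)=-\mathrm{Im}\,\mathcal M+O(\eta)\qquad\text{w.o.p.}$$

Part (b) now follows from Proposition 3.

By the Borel–Cantelli lemma, $\Xi(\omega)=O(\omega^{1/2-H+2\kappa})$ almost surely along $\omega=\sqrt j$, $j\in\mathbb N$. These points are $O(1/\omega)$ apart, $\Theta$ is monotone, and $\Theta-\Xi$ has a bounded derivative for $\omega\ge1$. So the bound extends to all $\omega$. As $\kappa$ is arbitrarily small, (a) follows. ∎

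## V. PROOFS AND COEFFICIENTS

### A. Polynomial dependence on the damping

We prove Proposition 1. Condition on $\mathcal F_0$ and assume that $S$ satisfies (4.3). Replace $X(x)$ by its radial projection $\hat X(x)$ onto the ball of radius $\varepsilon R$. W.o.p. this leaves the string unchanged.

Put $a=\omega n(S)$ and $c_0=2i(\alpha-a)$. By (2.4), for $k\ge1$,

$$(z^k)'=2ika\,z^k+k\,(c_0z^k-c_+z^{k-1}-c_-z^{k+1}). \tag{5.1}$$

Here $a$ does not depend on $\tau$, while $c_0$ and $c_\pm$ are affine in $\tau$.

A *symbol of size $M$* is a continuous process of the form $h(x)=\mathsf h(x,\hat X(x+\cdot))$. The function $\mathsf h(x,\mathsf x)$ may depend on $S$. It is defined for continuous paths $\mathsf x$ bounded by $\varepsilon R$, depends only on their restriction to an interval $[-C_h\delta,C_h\delta]$, and satisfies

$$|\partial_x^j\mathsf h(x,\mathsf x)|\le CM\delta^{-j}.$$

These derivatives are taken with the path held fixed. Each generation below uses one derivative and shrinks the interval $[-1,L+1]$ by $O(\delta)$, so only finitely many $j$ are needed.

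By (4.3), $c_\pm$ are symbols of size $M_0=\omega\varepsilon R$. All three of $c_0,c_\pm$ are symbols of size $\omega R^{-3}$.

Let $\bar h(x)$ be the average of $\mathsf h(x,\cdot)$ over the unconditional law of $\hat X$, with $S$ frozen, and let $\tilde h=h-\bar h$. Then $\bar h$ is a smooth function with $|\bar h^{(j)}|\le CM\delta^{-j}$. Put $r=(C_h+1)\delta$ and

$$e_k(x,s)=\exp\Big(2ik\int_x^{x+s}a\Big),\qquad g(x)=\frac{\bar h(x)}{2ika(x)}-\int_0^re_k(x,s)\,\tilde h(x+s)\,ds .$$

For $j\ge1$ and $s\le r$ we have $\partial_x^j\int_x^{x+s}a=O(\varepsilon R^2\delta^{-j})$. Hence $g$ is a symbol of size $M\delta$. Taking $x+s$ as the integration variable and differentiating, we find

$$g'+2ikag=h+\Big(\frac{\bar h}{2ika}\Big)'-e_k(x,r)\,\tilde h(x+r).$$

With (5.1) this gives the basic identity

$$\begin{aligned}\int_0^Lhz^k\,dx={}&\big[gz^k\big]_0^L+\int_0^Le_k(x,r)\,\tilde h(x+r)\,z(x)^k\,dx\\&-\int_0^L\Big(\frac{\bar h}{2ika}\Big)'z^k\,dx-k\int_0^Lg\,(c_0z^k-c_+z^{k-1}-c_-z^{k+1})\,dx .\end{aligned} \tag{5.2}$$

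The boundary term is $O(M\delta)$.

We call the second term the martingale term. The variable $z(x)$ is $\mathcal F_x$-measurable, whereas $\tilde h(x+r)$ involves only the fine noise in $[x,x+2r]$. By stationarity of $\hat X$, the integrand has conditional mean zero given $\mathcal F_x$. It is also $\mathcal F_{x+2r}$-measurable.

Cut $I$ into blocks of length $2r$. The integrals over the even blocks are martingale differences, and so are those over the odd blocks. If $z_*\le1$ is a deterministic bound on $|z|$, there are $O(1/\delta)$ differences, each of size $O(M\delta z_*)$. Azuma's inequality bounds the martingale term by

$$M\delta^{1/2}R^{1/4}z_* \tag{5.3}$$

outside an event of probability $O(e^{-c\sqrt R})$.

The second line of (5.2) consists of integrals of the original type with smaller symbols. The first symbol has size $M/R$. It does not depend on $\hat X$, so its own martingale term is zero. The other three have size $M\delta\cdot\omega R^{-3}=M/R^2$.

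Now start from $\mathcal L_\tau=-i\int\alpha+\int c_-z$. Apply (5.2) to every term with a positive power of $z$, for $Q-2$ generations. The resulting terms, whose number is bounded, are of four kinds.

- *Terms with $z^0$*, including $-i\int\alpha$. They do not involve the solution or its initial value. Each generation raises the degree in $\tau$ by at most one, so their sum is a polynomial $P(\tau)$ of degree at most $Q-1$.
- *Integrals left after the last generation.* They are $O(M_0R^{2-Q})=O(\varepsilon)$.
- *Boundary terms.* They are $O(M_0\delta)=O(\varepsilon R^2)$.
- *Martingale terms.* After the first generation, the nonzero ones come from symbols of size $M_0R^{-2}$ or less. By (5.3) they are $O(\eta)$.

There remains the first martingale term,

$$\int_0^Le_1(x,\delta)\,\tilde c_-(x+\delta)\,z(x)\,dx. \tag{5.4}$$

By (5.3) it is at most $\omega^{1/2-H}R^{7/4}z_*$ w.o.p. For $\tau=0$ we define $\mathcal M$ to be this term.

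For $\tau\ge1$ we have $\mathrm{Re}(2i\alpha)\le-c\omega R^{-3}$. Then (2.4) and $|z|\le1$ give $|z|'\le-c\omega R^{-3}|z|+C\omega\varepsilon R$. Since $z(0)=0$,

$$|z|\le C\varepsilon R^4\qquad(\tau\ge1). \tag{5.5}$$

In this case (5.4) is $O(\eta)$, which proves Proposition 1. ∎

### B. The damped string

We first show how to average products of increments along the string. Write $\Delta(s)=B(x-s)-B(x)$. For $s_1,\dots,s_j>0$ and component indices $i_1,\dots,i_j$, define

$$\mathcal D=\Big\langle\prod_{l=1}^j\Big(\Delta_{i_l}(s_l)-\tfrac12s_l^{2H}\partial_{i_l}\Big)\Big\rangle. \tag{5.6}$$

This is a differential operator on $\mathbb R^d$ with constant real coefficients, and it does not depend on $x$.

**Lemma.** *Let $f$ be smooth and bounded together with its derivatives, let all $s_l\le s$, and let $1<p<\infty$. Then*

$$\Big\|\int_0^L\Big[f(B(x))\prod_{l=1}^j\Delta_{i_l}(s_l)-(\mathcal Df)(B(x))\Big]dx\Big\|_{L^p}\le C_p\|f\|_{C^j}\,s^{jH}\big(s^{1/2}+s^{1-H}\big)(1+s)^{2j}.$$

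*Proof.* For $s>1$ this follows from the triangle inequality, so let $s\le1$. Apply (2.5) with $F=f(B(x))$, and let $h_{l,x}$ be the vector representing $\Delta_{i_l}(s_l)$. The derivative $D_{h_{l,x}}$ acts on $f$ as $\partial_{i_l}$ multiplied by

$$\langle B_{i_l}(x)\Delta_{i_l}(s_l)\rangle=-\tfrac12s_l^{2H}+\tfrac12\big(|x-s_l|^{2H}-x^{2H}\big).$$

This covariance is $O(s^H)$, and its last term is $O(s)$ in $L^1(I)$. So the terms with $U_3=\emptyset$ give $\mathcal Df$, with an integrated error $O(\|f\|_{C^j}s^{(j-1)H+1})$.

A term with $|U_3|=k\ge1$ integrates to $(D^*)^kU$, where

$$U=\int_0^LF_x\bigotimes_{l\in U_3}h_{l,x}\,dx,\qquad |D^iF_x|\le C\|f\|_{C^j}s^{(j-k)H}\quad(0\le i\le k).$$

The inner product $(h_{l,x},h_{l,x'})$ is a covariance of two increments. Its modulus is at most $s^{2H}$, and at most $C|2H-1|\,s^2|x-x'|^{2H-2}$ when $|x-x'|\ge2s$. Its integral over $I^2$ in absolute value is thus $O(s^{2H+1}+s^2)$. Using this for one factor and the bound $s^{2H}$ for the others, we get

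$$|D^iU|^2\le C\|f\|_{C^j}^2\,s^{2(j-1)H}\big(s^{2H+1}+s^2\big).$$

The lemma follows from (2.6). ∎

*Proof of Proposition 2.* Write $\lambda=\lambda_\tau$, so that $|\lambda|\asymp\omega$ and $\mathrm{Re}\,\lambda\asymp\omega R^{-3}$. In Steps 1 and 2 we work on the event where (4.3) and (4.4) hold.

*Step 1: an exact identity.* The function $Y=iw/u=Z_0(1+z)/(1-z)$ satisfies

$$Y'=\lambda(\rho-Y^2/E),\qquad (\log uw)'=\lambda n\,(Y/Z+Z/Y).$$

Also $\psi_-^2(1-z^2)=-4iuw$. With $y=Y/Z-1$ it follows that

$$\mathcal L_\tau=\lambda T+\lambda\int_0^L\frac n2\,\frac{y^2}{1+y}\,dx-\tfrac12\log\big(1-z(L)^2\big). \tag{5.7}$$

By (5.5), $y=O(\varepsilon R^4)$ and the last term is $O(\varepsilon^2R^8)$.

*Step 2: expansion in the increments.* Fix $x\in I$ and put $b=B(x)$ and $\beta=2\lambda n(b)$. The function $v(s)=Y(x-s)/Z(b)-1$, $0\le s\le x$, has $v(0)=y(x)$ and obeys

$$-v'+\beta v=\beta F(\Delta,v),\qquad F(\Delta,v)=v+\frac12\Big[\frac{\rho(b+\Delta)}{\rho(b)}-(1+v)^2\frac{E(b)}{E(b+\Delta)}\Big]. \tag{5.8}$$

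At $(0,0)$ we have $F=\partial_vF=0$ and $\nabla_\Delta F=\nabla\log Z(b)$. Let

$$Kf(s)=\beta\int_0^\infty e^{-\beta t}f(s+t)\,dt .$$

Let $[\,\cdot\,]_j$ denote the part of degree $j$ in a Taylor expansion, where $\Delta$ has degree one and $v_i$ has degree $i$. Define recursively

$$v_j=K\big[F(\Delta,v_1+\dots+v_{j-1})\big]_j,\qquad \Phi_j=\frac{n(b)}2\left[\frac{\big(\sum_iv_i(0)\big)^2}{1+\sum_iv_i(0)}\right]_j. \tag{5.9}$$

The operator $K$ multiplies a bound of the form $(1+s/\ell)^j$ by at most $CR^3$. By (4.4), induction, and the absence of a term linear in $v$ alone,

$$|v_j(s)|\le C(\varepsilon R^4)^jR^{3(2j-1)}(1+s/\ell)^j .$$

Thus $v_j=O(\theta^j)$ on $[0,\ell]$ and $\Phi_j=O(\theta^j)$, where $\theta=\varepsilon R^{10}$.

Take $J=2\lceil1/H\rceil$ and $x\ge\ell$. On $[0,\ell]$, the sum $V=v_1+\dots+v_J$ satisfies (5.8) up to $O(|\beta|\theta^{J+1})$. There $v$, $V$ and $\Delta$ are $O(\theta)$, so $|\partial_vF|\le C\theta\ll\mathrm{Re}\,\beta/|\beta|$ between $v$ and $V$. Gronwall's inequality, run from $s=\ell$ down to $s=0$, gives

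$$|v(0)-V(0)|\le Ce^{-cR}+CR^3\theta^{J+1}.$$

The interval $0\le x\le\ell$ contributes only $O(\omega\ell\theta^2)$ to (5.7), and likewise to $\lambda\int\Phi_j$. Since $\omega\varepsilon^J\le1$, we conclude that

$$\mathcal L_\tau=\lambda T+\lambda\sum_{j=2}^J\int_0^L\Phi_j\,dx+O(\varepsilon R^C). \tag{5.10}$$

*Step 3: averaging.* By (5.9), $\Phi_j$ is a finite sum of terms

$$\int_{(0,\infty)^r}f_t(b)\prod_{l=1}^j\Delta_{i_l}(s_l)\,dt,\qquad f_t(b)=f(b)\,\beta(b)^re^{-\beta(b)|t|}. \tag{5.11}$$

Here $r\le2j$, $|t|=t_1+\dots+t_r$, and each $s_l$ is a sum of some of the $t_i$. The function $f$ is real and is built from derivatives of $\rho,E$ of order at most $j$. Let $\bar\Phi_j(b,\lambda)$ be the same sum with each integrand replaced by $(\mathcal Df_t)(b)$. We have

$$\|f_t\|_{C^j}\le C\omega^r(1+\omega|t|)^je^{-c\omega|t|/R^3}.$$

The lemma with $s=|t|$ and Minkowski's inequality give, for $j\ge2$ and every $p$,

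$$\Big\|\lambda\int_0^L\big[\Phi_j-\bar\Phi_j(B(x),\lambda)\big]dx\Big\|_{L^p}\le C_pR^C\big(\omega^{1/2-2H}+\omega^{-H}\big).$$

By Markov's inequality this difference is $O(\eta)$ w.o.p.

*Step 4: scaling.* Consider the part of $\mathcal D$ with $k$ derivatives. It vanishes unless $j-k$ is even. Its coefficients are homogeneous in $t$ of degree $(j-k)H+2kH=2mH$, where $m=(j+k)/2$ is an integer.

For $\lambda>0$, the substitution $t\to t/\lambda$ shows that this part contributes $\lambda^{-2mH}$ times a real function of $b$. By analyticity the same holds for $\mathrm{Re}\,\lambda>0$. We can therefore write

$$\bar\Phi_j(b,\lambda)=\sum_{j/2\le m\le j}G_{j,m}(b)\,\lambda^{-2mH},\qquad G_m:=\sum_{j=\max(2,m)}^{2m}G_{j,m}. \tag{5.12}$$

This defines $G_m$, independently of $\omega$ and $\kappa$, through at most $j+k=2m$ derivatives of $\rho$ and $E$.

Since $J\ge2m_*$, the sum in (5.10) contains every contribution with $m\le m_*$. For $m>m_*$ we have $1-2mH<\frac12-H$, so those contributions are $O(\eta)$. ∎

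### C. The Gaussian term

We prove Proposition 3. Now $\tau=0$, and $z$ is the solution for the truncated string of Section V A. Thus $|z|=1$ and

$$z'=2iaz+O(\omega\varepsilon R). \tag{5.13}$$

Put $\mathbf v(x)=(n\nabla\log Z)(S(x))$. Since $\hat X$ is symmetric, $\tilde c_-$ equals $i\omega\,\mathbf v\cdot\hat X$ plus a centered symbol of size $\omega\varepsilon^2R^2$. By (5.3), the latter contributes $O(\eta)$ to (5.4). In the former we may replace $\hat X$ by $X$ w.o.p.

Inserting (4.2) and using the stochastic Fubini theorem, we obtain an integral against $W(dy,dt)$, $t\le\delta$, with kernel

$$i\omega\,t^{H-1}\int_0^L\varphi\Big(\frac{x+\delta-y}t\Big)e_1(x,\delta)\,z(x)\,\mathbf v(x+\delta)\,dx .$$

Only $x\in[y-\delta,y]$ contributes. The kernel is therefore $\mathcal F_y$-measurable, vanishes unless $0\le y\le L+\delta$, and is $O(\omega t^H)$.

For $\delta\le y\le L$, equations (4.3) and (5.13) give $e_1(x,\delta)z(x)=z(y)e^{2ia(y)(x+\delta-y)}+O(\varepsilon R^2)$. The kernel then equals

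$$i\omega t^H\big[\hat\varphi(2a(y)t)\,z(y)\,\mathbf v(y)+O(\varepsilon R^2)\big].$$

By the Itô isometry, the error and the two end intervals contribute a variance $O\big(\omega^2\delta^{2H+1}(\varepsilon^2R^4+\delta)\big)=o(\omega^{1-2H})$. Restoring the factor $\nu$, we may replace $\mathcal M_\nu$ by

$$\mathcal M_\nu^*=i\nu\omega\int_0^L\!\!\int_0^\delta t^H\hat\varphi\big(2\nu\omega n(S(y))\,t\big)\,z_\nu(y)\,\mathbf v(y)\cdot W(dy,dt).$$

These are terminal values of continuous martingales. Their brackets are

$$[\mathcal M^*_\nu,\overline{\mathcal M^*_{\nu'}}]=\omega^{1-2H}\nu\nu'\int_0^Lz_\nu\bar z_{\nu'}|\mathbf v|^2\int_0^Rt^{2H}\hat\varphi(2\nu nt)\,\overline{\hat\varphi(2\nu'nt)}\,dt\,dy, \tag{5.14}$$

with $n=n(S(y))$, and the same formula holds without the conjugations. The weight multiplying $z_\nu\bar z_{\nu'}$ is bounded. It converges uniformly, in probability, to a continuous function of $B(y)$.

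For $\nu=\nu'$ we have $|z_\nu|^2=1$. Equations (4.1) and (3.1) then give

$$\omega^{2H-1}[\mathcal M^*_\nu,\overline{\mathcal M^*_\nu}]\to2\nu^{1-2H}A_1\sin\pi H .$$

Every other bracket contains $f=z_\nu z_{\nu'}$, or $f=z_\nu\bar z_{\nu'}$ with $\nu\ne\nu'$. By (5.13),

$$f'=2i(\nu\pm\nu')\,\omega\,n(S)f+O(\omega\varepsilon R).$$

Hence the integral of $n(S)f$ over any subinterval is $O(\omega^{-1}+\varepsilon R)$. Approximating the weight divided by $n$ by step functions shows that these brackets are $o(\omega^{1-2H})$ in probability.

For real $\sigma_i$, let $U=-\sum_i\sigma_i(\nu_i\omega)^{H-1/2}\,\mathrm{Im}\,\mathcal M^*_{\nu_i}$. Its bracket $[U]$ is bounded by a constant and converges in probability to $\Sigma(B)=A_1\sin(\pi H)\sum_i\sigma_i^2$. The exponential martingale gives $\langle e^{iU+[U]/2}\mid\mathcal F_0\rangle=1$. So for any bounded continuous functional $\Psi$ on $C(I,\mathbb R^d)$,

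$$\big\langle\Psi(S)\,e^{iU}e^{([U]-\Sigma(S))/2}\big\rangle=\big\langle\Psi(S)\,e^{-\Sigma(S)/2}\big\rangle .$$

Since $S\to B$ uniformly in probability, $\langle\Psi(B)e^{iU}\rangle\to\langle\Psi(B)e^{-\Sigma(B)/2}\rangle$. This is the asserted joint convergence. ∎

### D. The first two coefficients

It remains to derive (3.1) and (3.4) from (5.12). We may take $\lambda=1$.

The function $G_1$ comes from $j=2$, $k=0$. Here $\Phi_2=\frac n2v_1(0)^2$ and $v_1=\nabla\log Z\cdot K\Delta$. The variance of $K\Delta_i(0)$ is the mean of $\frac12(s^{2H}+t^{2H}-|s-t|^{2H})$ over independent exponential variables $s,t$ of rate $\beta=2n$. The variable $|s-t|$ is again exponential of rate $\beta$, so the variance is $\frac12\Gamma(1+2H)\beta^{-2H}$. This gives (3.1).

For $\rho=E=e^{\sigma b}$, neither $F$ nor $\beta$ depends on $b$, so $G_m=\langle\Phi_{2m}\rangle$. The substitution $1+v=e^{\sigma\Delta+\chi}$ turns (5.8) into $(\sigma\Delta+\chi)'=\beta\sinh\chi$, and gives $\sum_j\Phi_j=\cosh\chi(0)-1$. Solving order by order among functions of polynomial growth, we find

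$$\chi_1=\sigma(K\Delta-\Delta),\qquad \chi_2=0,\qquad \chi_3=-\tfrac16K\chi_1^3 .$$

The process $\chi_1$ is stationary and Gaussian, with spectral density proportional to $|p|^{1-2H}/(\beta^2+p^2)$. Its covariance $\mathcal C$ satisfies $\mathcal C(0)=2G_1$ and

$$\frac{K\mathcal C(0)}{\mathcal C(0)}=\frac{\int_0^\infty p^{1-2H}(1+p^2)^{-2}dp}{\int_0^\infty p^{1-2H}(1+p^2)^{-1}dp}=H .$$

Therefore

$$G_2=\langle\chi_1\chi_3\rangle+\tfrac1{24}\langle\chi_1^4\rangle=\Big(\frac18-\frac H2\Big)\mathcal C(0)^2=\tfrac12(1-4H)\,G_1^2,$$

which is (3.4).

## VI. SUMMARY AND CONCLUSION

We have determined the high-frequency IDOS of a self-affine string down to the level at which it fluctuates randomly from one frequency to another. For $H<1/2$ the Weyl term is followed by an explicit excess of order $\omega^{1-2H}$, caused by the roughness of the impedance. Further terms enter at $H=1/6,1/10,\dots$, and the expansion ends in a mixed Gaussian term of order $\omega^{1/2-H}$.

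The real part of (4.5) shows that for $H<1/2$ the logarithm of the wave amplitude grows along the string by $\Lambda=A_1\sin(\pi H)\,\omega^{1-2H}$, to leading order. The leading shift of $\pi N$ is then $\Lambda\cot\pi H$, and its Gaussian term has variance $\Lambda$.

The theorem concerns the continuum string without a short-distance cutoff, with coefficients that are smooth functions of $B$ near its path. It does not cover a density such as $\rho_0+|B|$ with a scalar $B$ that crosses zero.
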